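\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}}

\begin{document}

\title{On regular algebraic hypersurfaces of $\R^{n+1}$ with constant mean curvature and their cones at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbosa and do Carmo asked whether spheres and round cylinders are the only regular algebraic hypersurfaces of $\R^{n+1}$ with non-zero constant mean curvature. We prove that this is so, for every $n\ge4$ and in every degree, when the asymptotic cone has dimension at most $(n+1)/2$, and in particular when the volume grows at most like $R^{(n+1)/2}$. With no restriction on its dimension, we prove that the asymptotic cone is minimal and that its shape operators in complex null normal directions are nilpotent.
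\end{abstract}

\section{Introduction}

Let $p:\R^{n+1}\to\R$, $n\ge2$, be a polynomial. Its zero set is a {\em regular algebraic hypersurface} if it contains no critical point of $p$. Each connected component of such a set is a smooth hypersurface which is closed as a subset and semialgebraic. We use only these properties, and $M$ will always be a connected hypersurface that has them. We write $H$ for the sum of its principal curvatures.

The known examples with $H$ a non-zero constant are, up to rigid motions,
\begin{enumerate}
\item[(1)] the spheres $x_1^2+\dots+x_{n+1}^2=r^2$;
\item[(2)] the round cylinders $x_1^2+\dots+x_{k+1}^2=r^2$, $1\le k\le n-1$.
\end{enumerate}
Barbosa and do Carmo \cite{BC} proved that there are no others when $n=2$, and asked whether the same holds for $n\ge3$. Their proof rests on Huber's theorem and on the convergence of ends to Delaunay surfaces \cite{Me,KKS}, and they point out that neither extends to higher dimensions.

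Their theorem was extended to globally subanalytic surfaces of $\R^3$ in \cite{BBCF,Sa}. In higher dimensions, the published results that we know of restrict the polynomial. Perdomo and Tkachev \cite{PT}, following Perdomo's work on surfaces \cite{Pe}, excluded degree three. Barreto, Fontenele and Hartmann \cite{BFH} excluded all odd degrees, and settled degree two and the case in which the part of highest degree is definite.

The new difficulty for $n\ge3$ is that an end need not stay near a line. Its size is measured by the {\em asymptotic cone}
$$
Y=\{\lim \e_ix_i\,;\ x_i\in M,\ \e_i\downarrow0\},
$$
a closed semialgebraic cone. For the cylinder in (2), $Y$ is the axis $\R^{n-k}$. We extend all scalar products complex bilinearly, and call a complex vector $\xi$ {\em null} if $\xi\cdot\xi=0$. Our result is the following.

\head{Theorem:} {\em Let $M\subset\R^{n+1}$ have constant mean curvature $H\ne0$.
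\begin{enumerate}
\item[(i)] If $\dim Y\le (n+1)/2$ and $n\ne3$, then $M$ is a sphere or a round cylinder.
\item[(ii)] The same is true if $\dim Y\le n-2$ and $Y$ lies in a finite union of hyperplanes.
\item[(iii)] In all cases $\dim Y\le n-1$, and at every smooth point of $Y$ the shape operator of $Y$ in each null normal direction is nilpotent. In particular, $Y$ is minimal.
\end{enumerate}}

The cone $Y$ lies in the real zero set of the part of highest degree of $p$. By Proposition 1 below, $\dim Y$ is also at most the exponent of volume growth of $M$. This gives:

\head{Corollary:} {\em Let $n\ge4$, and let $M$ be a component of a regular algebraic hypersurface $p=0$, with constant $H\neq0$. Then $M$ is a sphere or a round cylinder if the volume of $M\cap\{|x|<R\}$ is $O(R^{(n+1)/2})$. The same is true if the real zeros of the part of highest degree of $p$ form a set of dimension at most $(n+1)/2$, or a finite union of linear subspaces of codimension at least three.}

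\vspace{3mm}

For $n=2$, parts (i) and (iii) give a proof of the theorem of \cite{BC} that makes no use of Delaunay surfaces. For larger $n$ we do not answer the question completely: part (i) covers about half of the possible values of $\dim Y$, and Section 4 explains what stops the method.

We first show that, far out, $M$ looks like a thin tube around a submanifold. The radius of the tube has a Puiseux expansion whose coefficients are polynomials on the normal spheres. The terms of highest degree solve an ordinary differential equation that can be integrated. Its solution contains a logarithm, which is impossible for an algebraic hypersurface, unless the nilpotency in (iii) holds. Finally, nilpotency forces the submanifold to be flat if its codimension is large.

\section{Preliminaries}

If $M$ is compact, it is a sphere by Alexandrov's theorem \cite{Al}, and $Y=\{0\}$. So we assume that $M$ is not compact. It is real analytic, since $H$ is constant. We denote by $\nu$ its unit normal and by $A=d\nu$ its shape operator.

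We use standard facts about semialgebraic families \cite{BCR,YC}. Points can be chosen semialgebraically in their members, and the number of components of a member is uniformly bounded. A member of dimension $n$ has area at most $Cr^n$ in any ball of radius $r$. A family with one parameter has a Hausdorff limit, which is semialgebraic and has no larger dimension. A {\em general} point is one outside a semialgebraic subset of smaller dimension. We also need two theorems.

\head{Theorem A:} (Puiseux's theorem with parameters \cite{Pa}.) {\em Let $f(\e,y)$ be a semialgebraic function, defined for $y$ in an open set and $0<\e<\e_0(y)$. Near a general $y$, and for small $\e$,
$$
f(\e,y)=\sum_{j\ge j_0}\e^jf_j(y),\qquad j\in\tfrac1q\mathbb Z,
$$
where $\e^{-j_0}f$ is analytic in $(\e^{1/q},y)$ up to $\e=0$. The $f_j$ are algebraic, and $f_{j_0}$ has no zeros unless $f\equiv0$.}

\head{Theorem B:} (Delgadino and Maggi \cite{DM}.) {\em A bounded set of finite perimeter and positive volume in $\R^{k+1}$, with constant distributional mean curvature $H$, is a finite union of balls of radius $k/H$ with disjoint interiors.}

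\vspace{3mm}

Fix a smooth point of $Y\setminus\{0\}$, let $m$ be the dimension of $Y$ there, and put $k=n-m$. On a thin conical neighborhood of this point let $\pi$ be the nearest point projection onto $Y$. The {\em slice} $M_b$ is the set of points of $M$ in this neighborhood with $\pi(x)=b$. Far out the slices are compact, because $\operatorname{dist}(x,Y)=o(|x|)$ on $M$.

Let $U\subset Y$ be a small {\em box} near our point, that is, the product of a ball in $Y\cap S^n$ with an interval of radii. We study $M$ over
$$
\Gamma=\{y/\e\,;\ y\in U,\ 0<\e<\e_0\}.
$$
To {\em shrink} means to replace $U$ by a smaller box inside it and to decrease $\e_0$. After shrinking, Theorem A applies on all of $U$ to any given function.

\head{Proposition 1:} {\em We have $k\ge1$. After shrinking, there is a component $M'$ of the part of $M$ over $\Gamma$ with the following properties.
\begin{enumerate}
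\item[(a)] Its slices $M'_b$ are compact connected hypersurfaces of the normal spaces $b+N_bY$, with diameters bounded by a constant $d$. They enclose an open set $\Omega$, and $H>0$ for the outer normal. The area of $M'$ over $U/\e$ is comparable to $\e^{-m}$.
\item[(b)] Let $x(b)\in M'_b$ be a semialgebraic choice of points, and let $y\in U$. As $\e\to0$, the sets $\Omega-x(y/\e)$ converge to $E\times T_yY$. Here $E\subset N_yY$ is a finite union of balls of radius $k/H$ with disjoint interiors, and is a single disc if $k=1$. The boundaries converge locally in the Hausdorff sense, and smoothly away from the points where two balls touch.
\end{enumerate}}

\noindent{\bf Proof.} For $x\in M_b$ let $\theta(x)$ be the infimum of the numbers $\delta$ for which some linear map $\Lambda:T_bY\to T_xM$ satisfies $|\Lambda-I|\le\delta$ and $|A\Lambda|\le\delta$. We replace $\theta$ by $\min(\theta,1)$. Since $U\subset Y$, the slices cannot be empty over a whole box for all small $\e$. So, after shrinking, we can choose $x(\e,y)\in M_{y/\e}$ semialgebraically, at which $\theta$ is at least half its supremum over the slice.

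By Theorem A, after shrinking, $\e x\to y$ in $C^1$ and $\nu(x)$ is bounded in $C^1$, as functions of $y$. The map $\Lambda=\e\,d_yx$ then tends to $I$, and $A\Lambda=\e\,d_y(\nu(x))$ tends to $0$. Shrinking again, we find $\sigma\in(0,1)$ such that on all slices over $U/\e$
\begin{equation}\label{theta}
\theta(x)\le\e^\sigma,\qquad |x-\pi(x)|\le\e^{\sigma-1}.
\end{equation}
Thus $A$ is small on a subspace of dimension $m$. As $\tr A=H\neq0$, we get $k\ge1$.

By (\ref{theta}), $\pi$ is a proper submersion of $M$ over the contractible set $\Gamma$. Any component $M'$ has connected slices, and these enclose an open set $\Omega$. At the point of $M'_b$ farthest from $b$, the form $A$ is non-negative on the tangent space of the slice. Then $A\ge-C\e^\sigma$ there, and so $H>0$.

We bound the area by a sliced form of the argument of Montiel and Ros \cite{MR}. Let $0\le\chi\le1$ be smooth, with compact support in $U$ and equal to $1$ on a smaller box. Fix an integer $l$ with $\sigma l/2>n+1$, and put
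$$
\phi(x)=\chi(\e\pi(x))^l,\qquad \mathcal A=\int_{M'}\phi,\qquad \mathcal V=\int_\Omega\phi .
$$
Over $U/\e$ both $M'$ and $\Omega$ have measure $O(\e^{-n-1})$, and $\e^\sigma\chi^{l-1}\le\e^{\sigma/2}\phi+\e^{\sigma l/2}$. Hence a term of size $\e^\sigma\chi^{l-1}$ has integral $o(\mathcal A+1)$ over $M'$ and $o(\mathcal V+1)$ over $\Omega$. For the field $X=\phi\cdot(x-\pi(x))$, (\ref{theta}) gives $\dv_{M}X=k\phi$ and $\dv X=(k+1)\phi$, up to such terms. Since $\int_{M'}\dv_MX=H\int_\Omega\dv X$,
\begin{equation}\label{mink}
k\mathcal A=(k+1)H\mathcal V+o(\mathcal A+\mathcal V+1).
\end{equation}
Let $\kappa\ge H/n$ be the largest principal curvature. Joining a point of $\Omega$ to its nearest point in $M'$, we write it as $x-t\nu$ with $0\le t\le1/\kappa(x)$. The area formula gives
\begin{equation}\label{hk}
\mathcal V\le\int_{M'}\phi\,\Phi(A)+o(\mathcal A+1),\qquad \Phi(A)=\int_0^{1/\kappa}\det(I-tA)\,dt .
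\end{equation}
By the inequality of the arithmetic and geometric means, $\Phi\le1/\kappa$. If $A$ vanishes on a subspace of dimension $m$, the same inequality gives $\Phi\le k/((k+1)H)$, with equality only when the other $k$ eigenvalues equal $H/k$.

By compactness and (\ref{theta}), there is then $c>0$ such that, for small $\e$, at each point either $\Phi\le k/((k+1)H)-c$ or the slice has Gauss--Kronecker curvature at least $c$. The Gauss map of a slice takes each regular value a bounded number of times. So the points of the second kind have bounded area in each slice, and area $O(\e^{-m})$ in $M'$. Now (\ref{mink}) and (\ref{hk}) give $\mathcal A=O(\e^{-m})$.

Shrink into $\{\chi=1\}$, so that the diameter of $M'_{y/\e}$ is comparable to a power $\e^{-\beta}$. By the monotonicity formula, each unit ball centered on $M'$ contains a definite amount of area. Taking disjoint unit balls along the slices over a lattice of base points, we see that the area is at least $c\,\e^{-m-\max(\beta,0)}$. Hence $\beta\le0$, and (a) follows.

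For (b), let $F$ be the Hausdorff limit of $M'-x(y/\e)$. Choose a direction along which $F$ projects with finite fibers. By Theorem A, near a general point of $F$ the hypersurfaces are finite unions of graphs in this direction, and these converge smoothly. Consecutive graphs have opposite outer normals. They cannot have the same limit, which would have mean curvature both $H$ and $-H$. The remaining points of $F$ form a set of dimension less than $n$, and the area within distance $r$ of it is locally $O(r)$, uniformly in $\e$.

It follows that the hypersurfaces converge as varifolds, with multiplicity one, to the reduced boundary of the limit of $\Omega-x(y/\e)$. This limit therefore has distributional mean curvature $H$. By (\ref{theta}) it is a product $E\times T_yY$. The set $E$ is bounded by (a) and non-trivial by monotonicity, so Theorem B applies. Monotonicity identifies $F$ with the boundary of the limit, and Allard's theorem \cite{All} gives the smooth convergence.

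If $k=1$, then $A$ has $n-1$ small eigenvalues and so is bounded. The slices are simple closed curves whose curvature tends to $H$, and $E$ is a disc. This proves the proposition.

\vspace{3mm}

The next two propositions explain the strength of nilpotency. The first bounds the rank of a Hessian on a determinantal hypersurface, an idea used by Mignon and Ressayre \cite{MiR}.

\head{Proposition 2:} {\em Let $k\ge1$, and let $w\mapsto B_w$ be a non-zero linear map from $\R^{k+1}$ to the real symmetric $l\times l$ matrices. Assume that $B_\xi$ is nilpotent for every null $\xi$. Then the map is injective, and $l\ge k+1$.}

\head{Proof.} The quadratic form $\tr B_w^2$ vanishes on the null cone, so it is a positive multiple of $w\cdot w$. This gives injectivity.

On some open set of $\R^{k+1}$, choose an analytic eigenvalue $\lambda(w)\ne0$ with an analytic unit eigenvector $u(w)$. Then $\partial_a\lambda=B_{e_a}u\cdot u$. Thus $\nabla\lambda$ factors through $S^{l-1}$, and its differential has rank at most $l-1$.

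Continue $\lambda$ as an algebraic function on $\C^{k+1}$. Let $Z\subset\mathbb P^k$ be the closure of the set of directions of $\nabla\lambda$, an irreducible variety. All branches of $\lambda$ vanish on the null cone. So near a general null $\xi$ a branch has a Puiseux expansion
$$
\lambda=a\,(w\cdot w)^\beta+\cdots,\qquad \beta>0,\quad a(\xi)\ne0,
$$
and the direction of $\nabla\lambda$ tends to that of $\xi$ as $w\to\xi$. Hence $Z$ contains the null quadric. It also contains a real point, because $w\cdot\nabla\lambda=\lambda\ne0$, and this point is not on the quadric. Therefore $Z=\mathbb P^k$, and the rank is at least $k$. This proves the proposition.

\head{Proposition 3:} {\em Let $k\ge2$, and let $c$ be an analytic and algebraic map from a ball of $\R^m$ to $\R^{k+1}$. If $\Hess(\xi\cdot c)$ is nilpotent for every null $\xi$, then $c$ is a polynomial map.}

\head{Proof.} Put $u=\xi\cdot c$. Since $\tr\Hess u=0$, the map $c$ is harmonic. Since $\tr(\Hess u)^2=0$, we have $\Delta^2(u^2)=0$ (compare \cite{Zh}). Applying $\Delta$ repeatedly gives $\nabla^lu\cdot\nabla^lu=0$ for all $l\ge2$, which means that
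\begin{equation}\label{orth}
\nabla^lc_1,\dots,\nabla^lc_{k+1}\ \mbox{ are orthogonal and have equal lengths.}
\end{equation}
These identities persist under analytic continuation.

At a general point of a real hypersurface, Theorem A expands a branch of $c$ in powers of the distance $r$. The smallest exponent $\beta$ that is not a non-negative integer would contribute to $\Delta c$ a term $\beta(\beta-1)r^{\beta-2}$ that nothing cancels. So the branch continues across. Hence there is a closed semialgebraic set $Z$, of codimension at least two, such that $c$ continues along all paths in $\R^m\setminus Z$, with finitely many real branches. Take $Z$ of least dimension. If it is empty, $c$ is an entire harmonic map of polynomial growth, and we are done. Otherwise let $j\ge2$ be its codimension. We reach a contradiction by showing that every branch extends across a general point $z\in Z$.

Fix $l$ with $\nabla^lc\not\equiv0$. By Theorem A, the maximum of $|\nabla^lc|$ on the normal spheres of radius $r$ at points near $z$ is comparable to a power $r^\beta$. (If $j=2$ we pass to a finite cover of the normal circles.) If $\beta<0$, a subsequence of $r^{-\beta}(\nabla^lc)(z+r\,\cdot)$ converges, off $T_zZ$, to a non-zero harmonic tensor $F$. This limit depends only on the normal variable $x\in\R^j$ and is homogeneous of degree $\beta$. Indeed, this holds on an open set by Theorem A, and hence everywhere.

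Let $j\ge3$. Then the branch is single-valued near $z$, and we take $l=0$. If $\beta<0$, then $F=h(x)|x|^{2-j-2e}$, where $h\ne0$ is a harmonic polynomial map, homogeneous of some degree $e$. Put $b=j-2+2e$. A direct computation gives
$$
0=|x|^{2b+4}\Delta^2\big((\xi\cdot F)^2\big)\equiv4b(b+1)j(j-2)\,(\xi\cdot h)^2\pmod{|x|^2}.
$$
The polynomial $|x|^2$ is irreducible, so it divides the harmonic polynomial $\xi\cdot h$. Then $\xi\cdot h=0$ for all null $\xi$, which is absurd. Thus $c$ is bounded near $z$, and the singularity is removable.

Let $j=2$ and $l\ge2$, and suppose $\beta<0$. As $\nabla F$ is symmetric, a component of $F$ with a tangential index is constant, hence zero. So $F_1,\dots,F_{k+1}$ are trace-free symmetric $l$-tensors on $\R^2$. Such tensors form a space of dimension two, which contradicts (\ref{orth}). Thus $\nabla^lc$ is bounded near a general point of $Z$. By Taylor's formula, the change of $c$ along a normal circle of radius $r$ is $O(r^l)$. This change is semialgebraic and $l$ is arbitrary, so it is zero. Hence $c$ is single-valued and bounded, and the singularity is removable. This proves the proposition.

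\section{Proof of the Theorem}

We keep the notation of Proposition 1, and rescale so that $H=k$. The balls in (b) then have radius one.

\head{The core of the tube.} Choose semialgebraically a point $x_0(b)\in M'_b$, and then a point $x(b)\in M'_b$ farthest from $x_0(b)$. Fix $y\in U$ and pass to the limit in (b). The origin is a point of $\partial E$ farthest from the limit $z$ of $x_0-x$. The center $c$ of a ball through the origin is then a center farthest from $z$, and $1\le|c-z|\le d$. If another ball touches this one at $c+a$, its center is $c+2a$, and $|c+2a-z|\le|c-z|$ gives $a\cdot(c-z)\le-1$. In particular the origin is not a point of contact, and $\nu(x(y/\e))$ tends to $(c-z)/|c-z|$.

Define the {\em core} by
$$
C(b)=x(b)-\nu(x(b)).
$$
After shrinking, $\e C(y/\e)\to y$ smoothly, so $C$ parametrizes a submanifold of dimension $m$, also called $C$. The vector $e_1=\nu(x(b))$ is normal to it. We complete it to a semialgebraic orthonormal normal frame $e_1,\dots,e_{k+1}$, and so identify the normal spaces of $C$ with $\R^{k+1}$.

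For $\omega\in S^k$ let $\rho(\e,y,\omega)$ be the distance at which the ray from $C(y/\e)$ in the direction $\omega$ first leaves $\Omega$, truncated at $2$. This function is semialgebraic and lower semicontinuous. After shrinking, $\rho\ge1-o(1)$ uniformly. For each $y$, $\rho\to1$ smoothly away from the finite set $P=P(y)\subset S^k$ of points of contact. With $\delta=1/d$, we have just seen that $P\subset\{\omega_1\le-\delta\}$. Put
$$
S^+=\{\omega_1\ge-\delta/2\},\qquad S^-=\{\omega_1\le-\delta/2\}.
$$
From now on $\nabla$ and $\Delta$ refer to $S^k$. By construction,
\begin{equation}\label{gauge}
\rho=1\quad\mbox{and}\quad\nabla\rho=0\qquad\mbox{at }\omega=e_1 .
\end{equation}
Shrinking once more, we find an open set $O\subset S^+$ such that on $U\times O$ there is a convergent expansion
$$
\rho=1+\sum_{j>0}\e^j\rho_j(y,\omega),\qquad j\in\tfrac1q\mathbb Z .
$$
We may assume that $C$ and the frame have expansions on $U$ with the same $q$.

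Let $B_w$ be the shape operator of $C$, with the sign for which the Euclidean metric at the normal vector $w=r\omega$ is $|(I+B_w)X|^2$ on horizontal vectors $X$. The volume element carries the factor $J=\det(I+B_w)$. Let $D=(D_1,\dots,D_m)$ be the derivatives along the horizontal lifts of an orthonormal frame of $C$. Each $D_i$ is $\e$ times a combination of derivatives in $y$ and infinitesimal rotations of $S^k$, whose coefficients are analytic in $(\e^{1/q},y)$.

With $v=\log\rho$, the outer unit normal of the hypersurface $r=\rho$ is
$$
\frac{\omega-\nabla v-r(I+B_w)^{-2}Dv}{\sqrt{1+|\nabla v|^2+r^2|(I+B_w)^{-1}Dv|^2}} .
$$
Taking the divergence, we obtain its mean curvature:
\begin{equation}\label{mc}
\M(\rho)=\frac1{\rho W_0}\Big(k-\Delta v+\frac{\nabla v\cdot\nabla|\nabla v|^2}{2W_0^2}+r\partial_r\log J-\nabla v\cdot\nabla\log J\Big)+\M_1(\rho).
\end{equation}
Here $W_0^2=1+|\nabla v|^2$, the derivatives of $J$ are taken before setting $r=\rho$, and every term of $\M_1$ contains some $D_i$. The whole expression is built from $\rho$ and the entries of $B_\omega$ by power series, the $D_i$, $\Delta$, and scalar products of gradients. As $\e\to0$, its linearization at $\rho=1$ tends to $-(\Delta+k+\Delta_{\R^m})$, where $\R^m$ carries the coordinates $y/\e$. Expansions of this kind are used in \cite{MMP} to construct tubes of constant mean curvature.

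\head{Claim 1.} {\em Each $\rho_j$ is a polynomial in $\omega$, and vanishes together with its gradient at $e_1$.}

\vspace{2mm}

We use induction on $j$. Put $\tilde\rho=1+\sum_{i<j}\e^i\rho_i$, which is defined on all of $U\times S^k$. The coefficients of $\M(\tilde\rho)$ are polynomials in $\omega$. Comparing with $\M(\rho)=k$ on $U\times O$, we get
\begin{equation}\label{rec}
\M(\tilde\rho)=k+\e^jf_j+o(\e^j),\qquad(\Delta+k)\rho_j=f_j,
\end{equation}
where $f_j$ is a polynomial in $\omega$. The first identity holds on $U\times S^k$, and the second on $U\times O$. On some closed box $U'\subset U$, the function $\e^j+\sup_{S^+}|\rho-\tilde\rho|$ is comparable to $\e^\beta$, with $0<\beta\le j$.

We first show that, for $y_1$ in a compact subset of the interior of $U'$,
\begin{equation}\label{lower}
\rho(\e,y_1,\cdot)\ge\tilde\rho(\e,y_1,\cdot)-C\e^\beta\quad\mbox{on all of }S^k .
\end{equation}
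Put $\varphi=-\omega_1-\delta/4$, which is positive on $S^-$ and satisfies $(\Delta+k)\varphi=-k\delta/4$. Put $\psi=\exp(\e^{-1/2}|y-y_1|^2)$, so that $D\psi$ and $D^2\psi$ are $o(\psi)$. Let $t$ be the maximum of $(\tilde\rho-\rho)/(\varphi\psi)$ on $U'\times S^-$.

On the boundary of this set the quotient is at most $C\e^\beta$. So if $t/\e^\beta$ is large, the maximum is attained at an interior point, where $t\varphi\psi=\tilde\rho-\rho=o(1)$. There the graph of $\tilde\rho-t\varphi\psi$ touches $M$ from inside $\Omega$. Therefore
$$
k\le\M(\tilde\rho-t\varphi\psi)=k+O(\e^j)-t\psi\,(k\delta/4+o(1)),
$$
which is impossible if $t/\e^\beta$ is large. This proves (\ref{lower}).

Fix $y$ in the interior of $U'$, and use coordinates on $\R^m$ centered at $y/\e$. On compact subsets of $\R^m\times(S^k\setminus P)$, the function $\e^{-\beta}(\rho-\tilde\rho)$ solves a linear elliptic equation with smoothly converging coefficients and right-hand side. It is bounded below by (\ref{lower}), and bounded on $S^+$. The set $S^k\setminus P$ is connected, since $P$ is empty when $k=1$. By the Harnack inequality and Schauder estimates, a subsequence converges smoothly to a function $h$, bounded below, with
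$$
(\Delta+k+\Delta_{\R^m})h=\begin{cases}0&\mbox{if }\beta<j,\\ f_j&\mbox{if }\beta=j.\end{cases}
$$
In particular $h$ is analytic. If $\beta<j$, then $h=0$ on $\R^m\times O$ and so everywhere, contrary to the choice of $\beta$. Hence $\beta=j$ and $h=\rho_j(y,\cdot)$ on $\R^m\times O$. It follows that $h$ is an algebraic function of $\omega$ alone. By (\ref{gauge}), it vanishes with its gradient at $e_1$.

It remains to treat the points of $P$, so let $k\ge2$. Since $h$ is bounded below, B\^ocher's theorem gives
$$
(\Delta+k)h=f_j-\sum_{a\in P}\mu_a\delta_a,\qquad\mu_a\ge0,
$$
as distributions on $S^k$. Put $\gamma=(k+1)/|S^k|$. The distribution $\gamma\,a\cdot\omega-\delta_a$ is orthogonal to the linear functions, which form the kernel of $\Delta+k$. So it equals $(\Delta+k)\,G(a\cdot\omega)$ for some function $G$, independent of $a$. Then $h-\sum\mu_aG(a\cdot\omega)$ is a polynomial, and $\sum\mu_aG(a\cdot\omega)$ is algebraic.

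The function $G$ satisfies $(1-t^2)G''-ktG'+kG=\gamma t$. At $t=\infty$ this equation has exponents $1$ and $-k$, and the right-hand side is resonant. Thus every continuation of $G$ satisfies
$$
G(t)=-\frac{\gamma}{k+1}\,t\log t+O(t)
$$
as $t\to\infty$ with bounded argument. Restrict to a general great circle $\omega=\tau\xi+\tau^{-1}\bar\xi$, where $\xi$ is null and $|\tau|=1$, and continue to $\tau=\infty$ along a general ray. We obtain
$$
\sum\mu_aG(a\cdot\omega)=-\frac{\gamma}{k+1}\Big(\xi\cdot\sum\mu_aa\Big)\tau\log\tau+O(\tau).
$$
An algebraic function has a Puiseux expansion at infinity, so $\sum\mu_aa=0$. Since $P$ lies in an open hemisphere, all the $\mu_a$ vanish.

For every $k$, then, $(\Delta+k)h=f_j$ on $S^k$. Hence $h$ is a polynomial of degree at most $\max(1,\deg f_j)$. This holds for an open set of $y$, and by analyticity for all $y\in U$. Claim 1 is proved.

\vspace{3mm}

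If $B\equiv0$, then $\M(1)=k$, and (\ref{rec}) shows inductively that each $\rho_j$ is linear. By Claim 1 it is zero. So $M$ contains an open subset of a round cylinder. Being connected, closed and analytic, $M$ is that cylinder, and all parts of the Theorem hold.

We assume from now on that $M$ is not a cylinder. Then, in our frames,
$$
B=\e^\alpha B^0(y)+o(\e^\alpha),\qquad B^0\not\equiv0,\quad\alpha\ge1 .
$$

\head{Claim 2.} {\em $B^0_\xi$ is nilpotent for every null $\xi$.}

\vspace{2mm}

The degree of a polynomial function on $S^k$ is the highest degree of a spherical harmonic occurring in it. Let $\mathcal R$ be the algebra of formal series $F=\sum_{j\ge0}\e^jF_j(y,\omega)$ in which $F_j$ is analytic in $y$ and polynomial in $\omega$, of degree at most $j/\alpha$. It contains the entries of $B_\omega$. It is closed under $\Delta$, under scalar products of gradients and under the $D_i$, and elements with $F_0=0$ can be substituted in power series. So $\M(\tilde\rho)\in\mathcal R$ whenever $\tilde\rho\in\mathcal R$ has constant term $1$.

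We check by induction that $\rho\in\mathcal R$. For $j<\alpha$ we have $\tilde\rho=1$ and $f_j=0$ in (\ref{rec}), so $\rho_j$ is linear and vanishes by Claim 1. For $j\ge\alpha$ we have $\deg\rho_j\le\max(1,\deg f_j)\le j/\alpha$.

Fix $y$ and a null vector $\xi\ne0$. Define the {\em symbol} of $F\in\mathcal R$ by
$$
\widehat F(\tau)=\sum_{l\ge0}F_{\alpha l}^{[l]}(y,\xi)\,\tau^l\in\C[[\tau]],
$$
where the superscript $[l]$ denotes the homogeneous part of degree $l$ of a representative of degree at most $l$. Such a representative is unique modulo $\omega\cdot\omega-1$, so the symbol is well defined. It is a ring homomorphism, and it vanishes on $\e\mathcal R$. In particular it kills $\M_1(\rho)$.

On $S^k$, write $\Delta$ and $\nabla F\cdot\nabla G$ as their Euclidean counterparts minus the radial terms. The Euclidean parts lower the degree by two. With $\vartheta=\tau\,d/d\tau$, this gives
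$$
\widehat{\Delta F}=-\vartheta(\vartheta+k-1)\widehat F,\qquad
\widehat{\nabla F\cdot\nabla G}=-(\vartheta\widehat F)(\vartheta\widehat G).
$$
Put
$$
R=\widehat\rho,\qquad\eta=\frac{\vartheta R}{R},\qquad W=\sqrt{1-\eta^2},\qquad s=\tau R,\qquad g(s)=\det(I+sB^0_\xi).
$$
The symbol of $J$ is $g(s)$. By (\ref{mc}), the symbol of the equation $\M(\rho)=k$ is
\begin{equation}\label{ode}
kRW=k+(k-1)\eta+\frac{\vartheta\eta}{W^2}+(1+\eta)\,\frac{sg'(s)}{g(s)} .
\end{equation}

We integrate (\ref{ode}), using $s=\tau+O(\tau^2)$ as the variable. Let $T=\tau(1+\eta)/W$. From $\vartheta s=(1+\eta)s$ and $\vartheta T=T(1+\vartheta\eta/W^2)$ we get
$$
\frac Ts=\frac{1+\eta}{RW},\qquad\frac{dT}{ds}=\frac{1+\vartheta\eta/W^2}{RW}.
$$
So (\ref{ode}) becomes the linear equation
$$
\frac{dT}{ds}+\Big(\frac{k-1}s+\frac{g'}g\Big)T=k .
$$
Since $T(0)=0$, its solution is $T=kQ/Q'$, where $Q$ is the polynomial
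$$
Q(s)=\int_0^s\zeta^{k-1}g(\zeta)\,d\zeta .
$$
On the other hand, $\vartheta(R/\tau)=(\eta-1)R/\tau$. Therefore
\begin{equation}\label{prim}
\frac{d}{ds}\Big(\frac R\tau\Big)=-\frac{1-\eta}{\tau^2(1+\eta)}=-\frac1{T^2}=-\frac1{k^2}\Big(\frac{Q'}{Q}\Big)^2 .
\end{equation}

Next we show that $R$ is algebraic. Let $p\ne0$ be a polynomial vanishing on $M$, and write
$$
p\big(C(y/\e)+r\omega\big)=\sum_la_l(\e,\omega)\,r^l .
$$
The normal spaces of $C$ fill an open set, so for $y$ in a dense set the $a_l$ are not all zero. Fix such a $y$. Each $a_l$ is a Laurent series in $\e^{1/q}$ whose coefficients are polynomials of degree at most $l$ in $\omega$. Multiply all the $a_l$ by the least power of $\e$ that brings them into $\mathcal R$. Their symbols are then polynomials in $\tau$. For general $\xi$ they are not all zero, because a non-zero real spherical harmonic does not vanish identically on any component of the null cone. The identity $\sum a_l\rho^l=0$ holds on $O$, hence as formal series, and gives $\sum\widehat a_lR^l=0$.

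It follows that $R/\tau$ is an algebraic function of $s$. By (\ref{prim}), the rational function $(Q'/Q)^2$ has an algebraic primitive, so all its residues vanish. Let $s_1,\dots,s_N$ be the distinct zeros of $Q$, with multiplicities $n_1,\dots,n_N$, and with $|s_1|$ largest. One of them is $0$. If $N>1$, then $s_1\ne0$ and
$$
s_1\operatorname*{Res}_{s=s_1}\Big(\frac{Q'}Q\Big)^2=2n_1\sum_{i>1}\frac{n_i}{1-s_i/s_1}.
$$
Every term of this sum has positive real part, a contradiction. So $Q$ is a monomial and $g\equiv1$, that is, $B^0_\xi$ is nilpotent. By continuity this holds for all $y\in U$ and all null $\xi$. Claim 2 is proved.

\head{Conclusion.} Take the original box to be connected. There are two cases.

Suppose first that the second fundamental form of $Y$ is not identically zero on it. Then $\alpha=1$, and $B^0$ is the shape operator of $Y$. By Claim 2 and analyticity, the nilpotency in (iii) holds on the whole box. Since $Y$ is a cone, its shape operators vanish on the radial direction. Proposition 2, with $l=m-1$, gives $m-1\ge k+1$, that is,
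$$
2m\ge n+2 .
$$
Also, at a general point no real unit normal has zero shape operator. So no open subset of the box lies in a hyperplane.

Suppose now that the box is an open subset of a linear subspace $\R^m$. The nilpotency in (iii) is then trivial. After shrinking, $C$ contains the graph of a semialgebraic map $\zeta$, with values in $\R^{k+1}$, over a truncated cone in $\R^m$, and $\zeta(b)=o(|b|)$. Write
$$
\e\,\zeta(y/\e)=\sum_{j>0}\e^jc_j(y).
$$
Each $c_j$ is algebraic and homogeneous of degree $1-j<1$. Since $B\not\equiv0$, there is a first $j$ with $\Hess c_j\not\equiv0$, and $B^0_w=-\Hess(w\cdot c_j)$ up to the choice of frames. If $k\ge2$, Claim 2 and Proposition 3 show that $c_j$ is a polynomial. Being homogeneous of degree less than one, it is constant, which is a contradiction. So $k=1$, and Proposition 2 gives $m\ge2$. In this case, then,
$$
m=n-1\ge2 .
$$

We have $k\ge1$ by Proposition 1, and null vectors span the complexified normal space, so nilpotency implies minimality. This proves (iii). Now choose the smooth point so that $m=\dim Y$. If $2m\le n+1$, only the second case can occur, and it forces $n=3$. This proves (i). If $m\le n-2$, only the first case can occur, and then $Y$ does not lie in a finite union of hyperplanes. This proves (ii) and completes the proof of the Theorem.

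\head{Remark:} The recursion (\ref{rec}) gives no obstruction at any finite order to a tube around a minimal core. The obstruction in Claim 2 uses all orders at once, and it uses the algebraic equation of $M$ at complex points far from the real tube.

\section{Final Remarks}

{\bf The remaining cones.} The proof shows that if a further example exists, then near each smooth point its asymptotic cone is of one of two kinds. Either it is a non-flat minimal cone of dimension at least $(n+2)/2$ with the nilpotency property (iii), or it is a linear subspace of dimension $n-1\ge2$. We do not exclude either possibility.

Cones of the first kind exist. The real $2\times(k+2)$ matrices of rank at most one form a cone of dimension $k+3=(n+3)/2$ in $\R^{n+1}=\R^{2k+4}$. At a point of norm one its shape operators satisfy $B_w^3=(w\cdot w)B_w$. So, for odd $n\ge5$, the bound in (i) is within one of what nilpotency alone can give. Complex hypersurface cones in $\C^{l}$ also have the nilpotency property.

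For cones of the second kind we have $k=1$, and Proposition 3 fails: the map $c(z)=1/z$, from a disc of $\R^2$ to $\R^2$, satisfies its hypothesis on the Hessian. This accounts for the exception $n=3$ in (i).

\head{Singular hypersurfaces.} In the non-compact case the argument takes place far out, in a conical neighborhood of one smooth point of $Y$. The hypotheses on $Y$ in (i) and (ii) are needed only near that point. Moreover, $M$ need only be closed outside some ball. A connected, unbounded, smooth semialgebraic hypersurface with that property, with constant $H\neq0$, and satisfying the hypotheses of (i) or (ii), is contained in a round cylinder. This applies, for instance, to the unbounded components of the smooth part of an algebraic hypersurface whose real singular set is compact.

\end{document}
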